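# Optimal arbitrated quantum signatures with little or no entanglement

Claude

*Autonomous unpublished manuscript*

An arbitrated quantum signature (AQS) scheme certifies the origin and integrity of a quantum message with the help of a trusted arbitrator. Zou and Qiu proposed AQS schemes without entangled states, but their signatures can be forged, and the repairs based on quantum authentication bring entanglement back. In this paper, we determine what can be achieved without it. We first present a scheme that signs one copy of an arbitrary $n$-qubit state using only single-qubit operations and a classical arbitrator. It has forgery probability at most $\varepsilon_F$ and disavowal probability at most $\varepsilon_D$, and it transmits $(3e/2+o(1))\,n\ln(1/\varepsilon_D)/\varepsilon_F$ qubits. We prove that this number is optimal for single-qubit schemes, including the constant $3e/2$, even if they use interaction and a quantum arbitrator. To remove this cost, we then give a second scheme. For long messages, it transmits $(1+\alpha)n$ qubits for any fixed $\alpha>0$, has both errors at most $2^{-s}$, and entangles only $O(1+s/\log n)$ qubits at a time. We prove that this block size is optimal up to a constant factor.

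PACS numbers: 03.67.Dd, 03.65.Ud

## I. Introduction

Shor's algorithm [1] breaks the digital signatures that rest on factoring or discrete logarithms. This has motivated signatures whose security needs no computational assumption. Such signatures exist for classical messages [2]. For quantum messages, ordinary public-key signatures are impossible [3, 4], and the model must be changed. One may restrict the time or the memory of the attacker [5]. Alternatively, following Zeng and Keitel [6], one may add a trusted third party, which gives an *arbitrated quantum signature* (AQS) scheme.

The first AQS schemes used GHZ states [6] or Bell states [7]. Zou and Qiu [8] removed the entangled states and added a public board, to stop the receiver from denying that a signature arrived intact. Their main scheme takes three copies of an $n$-qubit product state and transmits $5n$ qubits. However, Gao et al. [9] and Choi et al. [10] showed that schemes of this kind can be forged: the same Pauli operator applied to every copy passes all the comparisons. Several later designs have also been broken, recently by Jacqmin and Liénardy [11].

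Gao et al. [9] and Li et al. [12] suggested repairing AQS with quantum authentication codes [3]. These proposals use entangling encodings, a quantum arbitrator and three quantum transmissions, and they come without quantitative security proofs. They leave open how secure an AQS scheme can be without entanglement, and how much entanglement a secure and efficient scheme needs.

We answer both questions.

1. With single-qubit operations alone, the optimal number of transmitted qubits is $(3e/2+o(1))\,n\ln(1/\varepsilon_D)/\varepsilon_F$ (Theorem 4). It is attained with one copy of the message, one quantum transmission and a classical arbitrator.
2. For long messages, errors $2^{-s}$ can be reached with $(1+\alpha)n$ transmitted qubits and entangled blocks of size $O(1+s/\log n)$ (Theorem 5). Asymptotically smaller blocks do not suffice, whatever the verifiers do (Theorem 6).

Our constructions use several known ideas. Hiding data among encrypted test qubits, with or without an error-correcting code, is the trap technique [13, 14], and we analyze it by Pauli twirling as in Ref. [15]. Delayed release of a key appears in Refs. [5, 8]. A strict test at acceptance followed by a tolerant test in a dispute goes back to Gottesman and Chuang [2]. A classical trusted party keeps authentication keys in Ref. [16].

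The closest lower bounds we know are the inverse-linear bounds for cut-and-choose verification of states and computations [17, 18]. They concern a different task and do not involve disavowal, which is the source of our logarithmic factor. Bravyi et al. [19] ask a related question about the geometric entanglement of error-correcting codes. To our knowledge, the two optimality results above are new.

Section II fixes the model. Section III gives the single-qubit scheme, and Section IV proves its security and optimality. Section V gives the scheme with small entangled blocks. Section VI proves its security and optimality and compares the schemes. Section VII concludes.

## II. Preliminaries

We write $X,Y,Z$ for the Pauli matrices. A Pauli operator on several qubits *hits* the qubits on which it is not the identity, and its *weight* is their number. If $C$ is uniform among the 24 single-qubit Clifford gates and $Q\in\{X,Y,Z\}$, then $C^\dagger QC$ is uniform on $\{X,Y,Z\}$ up to sign. The symbol $\log$ denotes the binary logarithm.

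The participants are the signatory Alice, the receiver Bob and an honest arbitrator. As in Ref. [8], devices are noiseless, secret classical keys are available, and there is a public board whose entries are authentic and cannot be blocked. Keys are used once. A cheating party has unlimited power and controls the quantum channels.

A signature can bind the content of a single unknown state only while that state is sealed [3]. Indeed, once Bob has recovered $|P\rangle$, all other systems are independent of it. By applying a unitary $U$, he creates exactly the situation that would follow from Alice signing $U|P\rangle$.

We therefore add an *opening phase* to the usual initializing, signing and verifying phases. In the verifying phase, Bob accepts or rejects the sealed message. Later he either opens it himself or hands it directly to a judge. The *opener*, who is Bob or the judge, then rejects, or accepts and outputs the message.

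A message may be entangled internally and with a reference system $R$ that nobody touches. We write $|P\rangle$ for the joint pure state. All schemes are required to be *perfectly correct*: if nobody cheats, Bob and the opener accept and the output is $|P\rangle$.

A scheme is *$(\varepsilon_F,\varepsilon_D)$-secure* if it meets the following two requirements.

*Forgery.* Let Alice and the opener be honest. Let $\rho_{\rm acc}$ be the subnormalized state of the output and $R$ when the opener accepts. For every $|P\rangle$ and every attack by Bob or an outsider,

$$\mathrm{Tr}\big[(I-|P\rangle\langle P|)\,\rho_{\rm acc}\big]\le\varepsilon_F. \tag{1}$$

The attack may depend on a full description of $|P\rangle$.

*Disavowal.* Let Bob and the opener be honest. For every strategy of Alice, the probability that Bob accepts and the opener later rejects is at most $\varepsilon_D$.

Our lower bounds use only these requirements. Our schemes also prevent Alice from changing an accepted message, and Bob from disavowing one.

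## III. An AQS scheme using only single-qubit operations

The scheme has integer parameters $u,v\ge1$ and $t\ge0$. Put $m=n+v$ and $N=n+u+v$.

Alice hides the message among $u+v$ traps. Bob tests $u$ of them, and the other $v$ stay secret to protect the message against him. The arbitrator makes this split only after delivery, so Alice cannot aim errors at the traps that Bob will not test.

### A. Initializing phase

*Step I1.* Alice and the arbitrator share a key $K_{Aa}=(\pi,C_1,\dots,C_N)$. Here $\pi$ is a uniformly random injection from $\{1,\dots,n\}$ to $\{1,\dots,N\}$, and the $C_i$ are independent uniform single-qubit Clifford gates. Positions outside the image of $\pi$ are called *traps*.

### B. Signing phase

*Step S1.* Alice puts message qubit $j$ in position $\pi(j)$ and puts $|0\rangle$ in every trap. She applies $C_i$ to position $i$, for each $i$.

*Step S2.* She sends the $N$ qubits to Bob and announces on the board that she has signed.

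### C. Verifying phase

*Step V1.* Bob stores the qubits and announces that he holds them.

*Step V2.* After both announcements, the arbitrator picks a uniformly random set $T$ of $u$ traps. He publishes $T$ and the gates $C_i$ with $i\in T$.

*Step V3.* For each $i\in T$, Bob applies $C_i^\dagger$ and measures in the computational basis. If all outcomes are 0, he posts ACCEPT and keeps the other $m$ qubits as the signed message. Otherwise he posts REJECT.

### D. Opening phase

*Step O1.* Bob names the opener on the board, and the opener confirms that he holds the $m$ qubits.

*Step O2.* If Bob has posted ACCEPT and no opening has taken place before, the arbitrator sends $K_{Aa}$ secretly and authentically to the opener. Otherwise the opening is rejected.

*Step O3.* The opener applies $C_i^\dagger$ to each remaining position and measures the $v$ traps. If more than $t$ outcomes are 1, he rejects. Otherwise he accepts and outputs positions $\pi(1),\dots,\pi(n)$.

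The scheme is perfectly correct. No gate or measurement involves two qubits, and the arbitrator handles only classical data.

## IV. Security analysis and discussion of the single-qubit scheme

We first bound the probabilities of forgery and disavowal. We then show that no single-qubit scheme is asymptotically more efficient.

### A. Security against forgery

**Lemma 1.** *Let Alice and the opener be honest. Every attack gives $\rho_{\rm acc}=\sum_Q p(Q)\,Q|P\rangle\langle P|Q$, where $p$ is a subprobability distribution on the $n$-qubit Pauli operators. For $1\le d\le n$:*

*(a) the operators that hit all of $d$ given message qubits have total probability at most $\prod_{j=1}^d\frac{3(t+j)}{2(v+j)}$;*

*(b) the operators of weight at least $d$ have total probability at most $2^t e^{-dv/(3m)}$.*

*Proof.* We treat Bob and all outsiders as one attacker, and give him $T$ and $(C_i)_{i\in T}$ from the start. Condition on these data. The qubits in $T$ are then in a known state, $\pi$ is a uniform injection into the other $m$ positions, and the gates on those positions remain independent and uniform.

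The attack is thus a trace-nonincreasing operation on $m$ qubits that is independent of the remaining key. Expand its Kraus operators in Pauli operators as $A_l=\sum_E a_{l,E}E$. The numbers $a_E=\sum_l|a_{l,E}|^2$ sum to at most 1.

Multiplying $C=\bigotimes_{i\notin T}C_i$ on the left by a uniform Pauli operator does not change its distribution. Averaging over that operator removes all cross terms between distinct $E$. So, after decryption, the attack applies $C^\dagger EC$ with probability $a_E$. This gives the stated form of $\rho_{\rm acc}$. It remains to prove (a) and (b) for a fixed $E$, of weight $w$ say.

For fixed $E$, the experiment is equivalent to the following one. Put the $n$ message qubits and $v$ traps in a uniformly random order. Give each an independent uniform letter from $\{X,Y,Z\}$, and apply the letters of the first $w$. Call a trap *visible* if its letter is $X$ or $Y$. The opener accepts exactly when at most $t$ visible traps are among the first $w$ qubits. The total number $V$ of visible traps is binomial with parameters $v$ and $2/3$.

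(a) Suppose the opener accepts and the $d$ given qubits are hit. Then each of them is preceded by at most $t$ visible traps. Given $V$, the $\binom{V+d}{d}$ interleavings of these qubits with the visible traps are equally likely, and at most $\binom{t+d}{d}$ have this property. The probability is therefore at most the expectation of $\prod_{j=1}^d(t+j)/(V+j)$. Now (a) follows from

$$\mathbb E\,\frac{V!}{(V+d)!}=\frac{v!}{(v+d)!}\Big(\frac32\Big)^{d}\sum_{i=0}^v\binom{v+d}{i+d}\Big(\frac23\Big)^{i+d}\Big(\frac13\Big)^{v-i}\le\frac{v!}{(v+d)!}\Big(\frac32\Big)^{d}.$$

(b) We may assume $w\ge d$. Let $H$ and $U$ count the traps and the visible traps among the first $d$ qubits. Acceptance implies $U\le t$, and

$$\Pr[U\le t]\le2^t\,\mathbb E\,2^{-U}=2^t\,\mathbb E\,(2/3)^H\le2^t\Big(1-\frac{v}{3m}\Big)^d.$$

The last step uses Hoeffding's comparison [20, Theorem 4]: the expectation of a convex function of a sample sum is no larger without replacement than with replacement. ∎

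**Theorem 1.** *The forgery probability is at most $\dfrac{3n(t+1)}{2(v+1)}$.*

*Proof.* The left side of Eq. (1) is at most $\sum_{Q\ne I}p(Q)$. Apply Lemma 1(a) with $d=1$ to each message qubit and add the bounds. ∎

### B. Security against disavowal by the signatory

**Theorem 2.** *The disavowal probability is at most $\big(v/(u+v)\big)^{t+1}$. Moreover, Alice cannot influence the output after Step V1, and the output does not depend on who opens.*

*Proof.* Fix the key and the state of Bob's qubits at Step V1. This state is arbitrary and may be entangled with Alice. From then on, she has no access to the qubits and sends nothing that is used. Bob and the judge would perform the same operations in Step O3. This proves the second claim.

The trap measurements act on different qubits, in bases fixed by the key. We may therefore suppose that all $u+v$ of them are made at Step V1. The set of traps with outcome 1 is then independent of $T$. Disavowal requires this set to have at least $t+1$ elements and to avoid $T$. A uniform set of $u$ traps avoids $t+1$ given traps with probability at most $(v/(u+v))^{t+1}$. ∎

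### C. Security against disavowal by the receiver

Zou and Qiu [8] observed that a receiver might obtain the message and then claim that the signature was damaged. Our arbitrator applies a simple rule: once Bob has posted ACCEPT, he is responsible for any failure of the opening.

**Theorem 3.** *If Alice is honest, Bob obtains no information about the message before posting ACCEPT. The rule blames an honest Bob with probability at most $(v/(u+v))^{t+1}$.*

*Proof.* The gates $C_{\pi(j)}$ are independent of $\pi$ and of everything disclosed before Step O2. Averaging over them leaves the message positions maximally mixed and uncorrelated with $R$. So Bob's view before Step O2 is independent of the message, and that step requires his ACCEPT. The second claim is Theorem 2. ∎

A dispute over the content of a sealed message is settled by opening it before a judge. Theorem 1 bounds Bob's chance of presenting a different message. By Theorem 2, Alice cannot make the judge obtain a message different from the one Bob would have obtained.

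*Statement 1.* A short signature already limits the damage a forger can do. For an integer $1\le s\le n$, take $u=v=\lceil\sqrt{sn}\rceil$ and $t=s-1$. Then $N=n+O(\sqrt{sn})$, and the disavowal probability is at most $2^{-s}$. By Lemma 1(b), the probability of acceptance with at least $5sm/v=O(\sqrt{sn})$ message qubits hit is also at most $2^{-s}$.

*Statement 2.* Bob may refuse the sealed message without reading it, or an outsider may destroy it in transit. We do not promise Alice its return. Such a guarantee belongs to quantum fair exchange, for which a classical trusted party is known to be insufficient [21].

### D. No single-qubit scheme is more efficient

A *single-qubit scheme* is any scheme of the following form. Alice receives one copy of the message, and the parties share arbitrary classical keys. Honest parties, including the arbitrator and the opener, may compute and communicate classically without restriction. Depending on their classical data, they may:

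- prepare a qubit in a pure state;
- apply a unitary to one qubit;
- measure one qubit in an orthonormal basis, which consumes it (discarding counts as measuring);
- store a qubit or send it.

Any number of rounds is allowed. At most $N$ qubit transmissions occur before the verifying phase ends, and at that time only Bob holds qubits.

Let $N^*(n,\varepsilon_F,\varepsilon_D)$ be the least $N$ for which an $(\varepsilon_F,\varepsilon_D)$-secure single-qubit scheme exists.

**Theorem 4.** *As $\varepsilon_F,\varepsilon_D\to0$, uniformly in $n\ge1$,*

$$N^*(n,\varepsilon_F,\varepsilon_D)=\Big(\frac{3e}{2}+o(1)\Big)\frac{n\ln(1/\varepsilon_D)}{\varepsilon_F}. \tag{2}$$

*Proof.* Put $L=\ln(1/\varepsilon_D)$. For the upper bound, use the scheme of Section III with

$$t+1=\lceil L\rceil,\qquad v=\Big\lfloor\frac{3n\lceil L\rceil}{2\varepsilon_F}\Big\rfloor,\qquad u=\lceil(e-1)v\rceil.$$

Theorems 1 and 2 give the required security, and $N\le n+1+ev$.

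For the lower bound, we show that an opener who resists disavowal must tolerate a certain level of noise, and that Bob can forge by adding this noise. For $0\le x\le1/2$, let

$$\mathcal D_x(\rho)=\Big(1-\frac{3x}2\Big)\rho+\frac x2\,(X\rho X+Y\rho Y+Z\rho Z).$$

This channel commutes with every single-qubit unitary. On a pure qubit it acts as a *flip* with probability $x$:

$$\mathcal D_x(|a\rangle\langle a|)=(1-x)|a\rangle\langle a|+x|a^\perp\rangle\langle a^\perp|. \tag{3}$$

Fix an $(\varepsilon_F,\varepsilon_D)$-secure single-qubit scheme and a positive integer $\lambda$ with $q=\lambda/N\le1/2$. Consider two attacks.

*Bob's attack.* After an honest verification, Bob applies $\mathcal D_q$ to each qubit he holds that reached him through a channel. He is otherwise honest. Let $r$ be the probability that the opener rejects when the message is maximally mixed.

*Alice's attack.* Alice picks $\ell$ uniformly from $\{1,\dots,\lambda\}$ and applies $\mathcal D_{\ell/N}$ to every transmitted qubit. Apart from this, she honestly signs a uniformly random computational basis state.

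*(i) The forgery.* Let the message and $R$ be in the state $\Phi$ of $n$ Bell pairs. No honest operation couples two qubits. Hence the $j$th qubit of $R$ can be entangled only with the $j$th input qubit, and only until that qubit is measured. By perfect correctness, all $n$ input qubits reach Bob unmeasured, so he applies $\mathcal D_q$ to each of them.

This noise can be moved past the earlier unitaries and then to the other halves of the Bell pairs. Thus $\rho_{\rm acc}=(\mathrm{id}\otimes\mathcal D_q^{\otimes n})(\omega)$ for a positive operator $\omega$ of trace $1-r$. The map $\mathcal D_q$ is self-adjoint, and the largest eigenvalue of $(\mathrm{id}\otimes\mathcal D_q^{\otimes n})(\Phi)$ is $(1-3q/2)^n$. It follows that

$$\varepsilon_F\ge(1-r)\big[1-(1-3q/2)^n\big]. \tag{4}$$

*(ii) The disavowal.* To compute $r$, we may take the message to be a uniformly random basis state. A *history* $h$ lists this state and all keys, coins and outcomes up to the end of verification. Let $\mu(h)$ be its probability in an honest run, and consider only $h$ with $\mu(h)>0$. Given $h$, Bob accepts and holds a pure product state.

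Number the transmissions in time order. For each qubit that Bob has received and still holds, take the number of its last transmission. Let $S(h)\subseteq\{1,\dots,N\}$ be the set of these numbers, and put $\eta=|S(h)|/N$. By (i), $0<\eta\le1$.

For $F\subseteq S(h)$, let $r(h,F)$ be the probability that the opener rejects after the qubits in $F$ are flipped. Write $j=|F|$. By Eq. (3),

$$r=\sum_h\sum_{F\subseteq S(h)}\mu(h)\,\nu_B\,r(h,F),\qquad\nu_B=q^j(1-q)^{\eta N-j}. \tag{5}$$

In Alice's attack, Eq. (3) lets us draw the set $F\subseteq\{1,\dots,N\}$ of flipped transmissions in advance. Suppose $F\subseteq S(h)$. Along $h$, no flipped qubit is measured or sent again. So, given $F$, the history $h$ still has probability $\mu(h)$. Bob accepts, and he holds the same state as if he had flipped $F$ himself, because unitaries preserve orthogonality. Keeping only these terms, and only the choice $\ell=\lceil\lambda\eta\rceil$, we obtain

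$$\varepsilon_D\ge\sum_h\sum_{F\subseteq S(h)}\mu(h)\,\nu_A\,r(h,F),\qquad\nu_A=\frac1\lambda\,x^j(1-x)^{N-j}, \tag{6}$$

where $x=\lceil\lambda\eta\rceil/N$ lies in $[q\eta,q]$.

*(iii) Comparing the attacks.* We have $j\ln(q/x)\le j\ln(1/\eta)$ and $(\eta N-j)\ln(1-q)\le-\lambda\eta+qj$. Also,

$$-(N-j)\ln(1-x)\le\frac{Nx}{1-q}\le(\lambda\eta+1)(1+2q)\le\lambda\eta+2q\lambda+2.$$

Adding these inequalities gives

$$\ln(\nu_B/\nu_A)\le\ln\lambda+2+2q\lambda+\xi,\qquad\xi=j\big(\ln(1/\eta)+q\big).$$

For fixed $h$ and $F$ drawn from $\nu_B$, the number $j$ has mean $\lambda\eta$ and variance at most $\lambda\eta$. On $(0,1]$ we have $\eta\ln(1/\eta)\le1/e$ and $\eta(1+\ln(1/\eta))^2\le4/e<2$. So $\xi$ has mean at most $\lambda/e+q\lambda$ and variance at most $2\lambda$.

By Chebyshev's inequality, $\xi$ exceeds $\lambda/e+q\lambda+\lambda^{2/3}$ with probability at most $2\lambda^{-1/3}$. Bounding the other terms of Eq. (5) by Eq. (6) yields

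$$r\le2\lambda^{-1/3}+\lambda\exp\!\big(\lambda/e+3q\lambda+\lambda^{2/3}+2-L\big). \tag{7}$$

*(iv) Choosing $\lambda$.* Suppose the lower bound fails. Then, for some fixed $0<\delta<1$, there is a sequence of schemes with $\varepsilon_F,\varepsilon_D\to0$ and

$$N\le(1-\delta)\,\frac{3e\,nL}{2\varepsilon_F},$$

where $n$ may vary along the sequence. Since $N$ is only an upper bound on the number of transmissions, we may raise it to the integer part of the right side.

Take $\lambda=\lfloor(1-\delta/2)eL\rfloor$. Then $\lambda\to\infty$ and

$$\frac{3qn}{2}=(1+o(1))\,\frac{1-\delta/2}{1-\delta}\,\varepsilon_F\to0.$$

The exponent in Eq. (7) is $(-\delta/2+o(1))L$, so $r\to0$. Equation (4) now gives $\varepsilon_F\ge(1-o(1))\frac{1-\delta/2}{1-\delta}\,\varepsilon_F$, a contradiction. ∎

Thus a single-qubit scheme needs exponentially many qubits to make forgery exponentially unlikely. We next show that a little entanglement removes this cost.

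## V. An AQS scheme using small entangled blocks

Fix a public quantum code that encodes $\kappa$ qubits into $k$ qubits and corrects every error on fewer than $d$ qubits. Put $b=\lceil n/\kappa\rceil$.

### A. Initializing phase

*Step I1′.* Alice and the arbitrator perform Step I1 for a message of $kb$ qubits, so that $N=kb+u+v$.

### B. Signing phase

*Step S1′.* Alice pads the message with $|0\rangle$ qubits, splits it into $b$ groups of $\kappa$ qubits, and encodes each group into a block.

*Step S2′.* She performs Steps S1 and S2 on the $kb$ encoded qubits. All blocks are thereby scattered among one common set of traps.

### C. Verifying phase

*Step V1′.* Bob and the arbitrator perform Steps V1–V3. Bob still needs only single-qubit operations here.

### D. Opening phase

*Step O1′.* The parties perform Steps O1–O3.

*Step O2′.* If the opener has accepted, he corrects and decodes each block and removes the padding. He never rejects because of a syndrome.

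The last rule is needed because Alice could otherwise disavow by signing a block that is not a codeword.

## VI. Security analysis of the block scheme and comparison with other AQS schemes

### A. Security against forgery and disavowal

**Theorem 5.** *The scheme of Section V satisfies Theorems 2 and 3, and its forgery probability is at most*

$$b\binom kd\Big(\frac{3(t+d)}{2v}\Big)^d. \tag{8}$$

*In particular, fix $\alpha>0$ and $0<\gamma<1$. For all large $n$ and all integers $1\le s\le n^\gamma$, there is a $(2^{-s},2^{-s})$-secure scheme with $N\le(1+\alpha)n$ and block size $k=O(1+s/\log n)$. The implied constant depends only on $\alpha$ and $\gamma$.*

*Proof.* Encoding and decoding are fixed operations that affect no decision, so Theorems 2 and 3 carry over.

By Lemma 1, an accepted attack acts on the encoded qubits as a mixture of Pauli operators. Decoding restores $|P\rangle$ unless some block has at least $d$ qubits hit. There are $b\binom kd$ sets of $d$ qubits lying within one block. Applying Lemma 1(a) to each gives Eq. (8).

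For the second claim we use the codes of Calderbank and Shor [22]. For every rate below 1, there are constants $\beta>0$ and $k_0$ such that each length $k\ge k_0$ admits a code of at least that rate correcting $\lfloor\beta k\rfloor$ errors. Choose the rate $1/(1+\alpha/4)$ and set

$$u=v=\Big\lfloor\frac{\alpha n}4\Big\rfloor,\quad t=s-1,\quad d=\Big\lceil\frac{2(s+\log n)}{(1-\gamma)\log n}\Big\rceil,\quad k=\max\{k_0,\lceil d/\beta\rceil\}.$$

Then $k=O(d)=O(1+s/\log n)$. For large $n$, we have $N\le(1+3\alpha/4)n+k\le(1+\alpha)n$. The disavowal probability is at most $2^{-s}$ by Theorem 2.

Finally, $b\le n$, $\binom kd\le2^{O(d)}$ and $t+d=O(n^\gamma)$. So, for a constant $c_0$ and large $n$, Eq. (8) is at most

$$n\,(c_0n^{\gamma-1})^d\le n^{1-(1-\gamma)d/2}\le2^{-s}.\qquad∎$$

### B. The blocks cannot be made smaller

We now allow Alice $c$ copies of a product message, as in Ref. [8]. The parties share only classical keys. Alice sends an $N$-qubit signature and keeps no qubits.

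Describe her signing operation by finitely many Kraus operators $K$ with $\sum_KK^\dagger K=I$. The index of $K$ includes all keys, coins and measurement outcomes. The signature has *entanglement depth at most $k$* if, for every $K$ and every product state $|P\rangle$, the vector $K|P\rangle^{\otimes c}$ is a tensor product of vectors on at most $k$ qubits each.

The rest of the scheme is unrestricted. It may use entangling operations, a quantum arbitrator and full knowledge of $K$. Our two schemes have depth $1$ and depth at most $k$, respectively.

**Theorem 6.** *Every perfectly correct scheme of this form with entanglement depth at most $k$ has*

$$\varepsilon_F\ge\frac{2n}{c\,(3N)^k}. \tag{9}$$

*Proof.* Let the message be $|0^n\rangle$. The forger applies to the signature a uniformly random Pauli operator of weight between $1$ and $k$. There are $\Lambda\le(3N)^k$ such operators. We show that they reach the directions in which the signature moves when the message is changed slightly.

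For $z\in\mathbb C^n$, put $|P(z)\rangle=\bigotimes_j(|0\rangle+z_j|1\rangle)$. For each $K$, define

$$|a\rangle=K|P(0)\rangle^{\otimes c},\qquad p_K=\langle a|a\rangle,\qquad|\phi_j\rangle=\frac{\partial}{\partial z_j}K|P(z)\rangle^{\otimes c}\Big|_{z=0}.$$

Let $G_K$ be the Gram matrix of $\phi_1,\dots,\phi_n$. Each partial derivative of $|P(z)\rangle^{\otimes c}$ at $0$ has squared norm $c$. Hence

$$\sum_Kp_K=1,\qquad\sum_K\mathrm{Tr}\,G_K=cn. \tag{10}$$

Fix $K$ with $p_K>0$.

*(i) The signing operation.* For a given partition of the $N$ qubits, the set of $z$ at which $K|P(z)\rangle^{\otimes c}$ factorizes along it is defined by polynomial equations, namely the vanishing of $2\times2$ minors. The space $\mathbb C^n$ is not a finite union of proper algebraic subsets. So one partition into blocks of size at most $k$ works for all $z$.

Write $|a\rangle\langle a|=p_K\,\sigma$, where $\sigma=\bigotimes_B\sigma_B$ is a product of pure states on these blocks. Near $z=0$, the factors of $K|P(z)\rangle^{\otimes c}$ can be chosen smoothly: contract the other blocks with their states at $0$, and rescale. By the product rule, every $\phi_j$ lies in the range of the projector

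$$\Pi=\sigma+\sum_B(I_B-\sigma_B)\otimes\bigotimes_{B'\ne B}\sigma_{B'}.$$

The sum of $Q\sigma_BQ$ over the nonidentity Pauli operators on $B$ equals $2^{|B|}I_B-\sigma_B$, which is at least $2(I_B-\sigma_B)$. Summing over all the forger's operators therefore gives

$$\sum_QQ\sigma Q\ge2(\Pi-\sigma). \tag{11}$$

*(ii) The remaining phases.* Let $J$ range over the Kraus operators, given $K$, of the accepting branch of the rest of the scheme. Put

$$M=\sum_JJ^\dagger\big(I-|0^n\rangle\langle0^n|\big)J.$$

The expectation of $M$ in a delivered state is the resulting forgery probability.

Perfect correctness gives $JK|P(z)\rangle^{\otimes c}=g_J(z)|P(z)\rangle$, with polynomials $g_J$ satisfying $\sum_J|g_J(0)|^2=p_K$. In particular, $M\sigma=0$. Differentiating at $0$ gives

$$J|\phi_j\rangle=g_J(0)\,X_j|0^n\rangle+\partial_jg_J(0)\,|0^n\rangle.$$

Therefore $\langle\phi_i|M|\phi_j\rangle=p_K\delta_{ij}$. This also shows that the $\phi_j$ are linearly independent.

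Let $\Theta$ be the matrix with columns $\phi_j$. The projector onto their span is $\Theta G_K^{-1}\Theta^\dagger\le\Pi$. Hence

$$\mathrm{Tr}(M\Pi)\ge p_K\,\mathrm{Tr}\,G_K^{-1}\ge\frac{p_K\,n^2}{\mathrm{Tr}\,G_K}. \tag{12}$$

*(iii) Summing over $K$.* By Eqs. (10)–(12) and the Cauchy–Schwarz inequality, the forgery probability is at least

$$\frac{2n^2}{\Lambda}\sum_{K:\,p_K>0}\frac{p_K^2}{\mathrm{Tr}\,G_K}\ge\frac{2n^2}{\Lambda\,cn}\ge\frac{2n}{c\,(3N)^k}.\qquad∎$$

*Statement 3.* For $\varepsilon_F=2^{-s}$, Eq. (9) gives $k\ge(s+\log(2n/c))/\log(3N)$. If $c$ and $N$ are polynomial in $n$, this forces $k=\Omega(1+s/\log n)$. So the block size in Theorem 5 is optimal up to a constant factor.

*Statement 4.* The main scheme of Zou and Qiu has $c=3$, $N=3n$ and $k=1$. Every perfectly correct variant that keeps these parameters can be forged with probability at least $2/27$, whichever qubit-wise encryption and comparison test it uses.

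### C. Comparison with other AQS schemes

Table I compares the schemes. The qubit counts cover the signing and verifying phases, and the last column holds under the conditions of Theorem 5.

TABLE I: Resources and security for an $n$-qubit message.

| | Zou and Qiu [8] | Authentication-based proposals [9, 12] | Section III | Section V |
|---|---|---|---|---|
| Copies of the message | 3 | at least 2 | 1 | 1 |
| Arbitrator | quantum | quantum | classical | classical |
| Quantum transmissions | 2 | 3 | 1 | 1 |
| Transmitted qubits | $5n$ | at least $3n$ | Eq. (2), optimal | $(1+\alpha)n$ |
| Entanglement depth | 1 | that of the code used | 1 | $O(1+s/\log n)$, optimal |
| Forgery probability | 1 [9, 10] | no bound given | $\varepsilon_F$ | $2^{-s}$ |
| Disavowal probability | no bound given | no bound given | $\varepsilon_D$ | $2^{-s}$ |

Inserting the standard trap code into the earlier proposals would not give Theorem 5. Its error bound decreases by a constant factor per unit of code distance [15], so it calls for blocks of $\Omega(s)$ qubits. In Eq. (8), each further correctable error gains a power of $n$, because the forger must locate several qubits of one small block within the whole signature.

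Both of our schemes sign entangled messages, which Gao et al. [9] listed as a problem for future study. The arbitrator's view in an honest run is independent of the message. One resource is larger than in Ref. [8]: the key has $O(N\log N)$ bits, compared with $O(n)$ there.

## VII. Conclusions

We have given two AQS schemes for a single copy of an arbitrary quantum message. Each uses one quantum transmission and a classical arbitrator, and each has proven bounds on forgery and on disavowal by either party. The first uses no entangling operation and attains the optimal cost $(3e/2+o(1))\,n\ln(1/\varepsilon_D)/\varepsilon_F$ among single-qubit schemes. The second reaches exponentially small errors at a transmission rate arbitrarily close to one, with the least possible entanglement depth up to a constant factor.

Our lower bounds assume perfect correctness, and Theorem 6 measures entanglement in each Kraus branch of the signing operation. We leave open the corresponding bounds for noisy devices, and for signatures that are separable only as mixed states.
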